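\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\vt}{\vartheta}
\newcommand{\dif}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\Tr}{\operatorname{Tr}^{+}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\arsinh}{\operatorname{arsinh}}

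\begin{document}
\title{$C^\infty$ well-posedness of the Cauchy problem across a transition
from effective to non-effective double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider second order hyperbolic operators which are effectively hyperbolic
on one side of a hypersurface of the double characteristic manifold and
non-effectively hyperbolic on the other. If the transition is simple, no
bicharacteristic is tangent to the manifold, and the subprincipal symbol
satisfies a condition of Melrose type, we prove that the Cauchy problem is
well-posed in $C^\infty$, with a finite loss of derivatives. The spatial
dimension and the codimension of the manifold are arbitrary. Well-posedness was
known in Gevrey classes, for dimension $2$, codimension $3$ and a more
restrictive subprincipal symbol. We also prove $C^\infty$ well-posedness for
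transversal transitions, where tangent bicharacteristics are always present.
\end{abstract}

\section{Introduction}

We take up the problem studied by Nishitani in \cite{Ni}. Let
\[
P=-D_0^2+A_1(x,D')D_0+A_2(x,D'),\qquad x=(x_0,x')\in\R^{1+n},
\]
where $A_j$ is a smooth family in $x_0$ of classical pseudodifferential
operators of order $j$, and the principal symbol $p$ has real roots in $\xi_0$.
All hypotheses are made above a neighborhood of $x=0$. For the set $\Sigma$ of
double characteristics we assume
\begin{equation}\label{eq:H1}
\left\{\begin{array}{l}
\Sigma\text{ is a manifold on which $p$ vanishes exactly to order $2$},\\
\text{the symplectic form $\sigma$ has constant rank on $\Sigma$},\\
\Pi:=T\Sigma^\sigma/(T\Sigma\cap T\Sigma^\sigma)\neq\{0\}.
\end{array}\right.
\end{equation}
When $\Pi=\{0\}$ no transition can occur. The integral manifolds of
$T\Sigma\cap T\Sigma^\sigma$ are called the \emph{leaves} of $\Sigma$.

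Let $F_p$ be the Hamilton map and $e\ge0$ its largest real eigenvalue. Let $\Tr$
be the sum of the $\gamma_j>0$ for which $i\gamma_j$ is an eigenvalue,
normalized so that $\Tr=1$ for $x_1^2+\xi_1^2$. On $\Sigma$ put
\[
\theta=-\det(F_p|_\Pi),\qquad S=\{\theta=0\}.
\]
The Hessian of $p$ is a Lorentz form on the normal space of $\Sigma$, and $\Pi$
is a subspace of that space. On $\Pi$ the form is indefinite where $\theta>0$
and positive definite where $\theta<0$. On $S$ it is semidefinite with
one-dimensional kernel. The effectively hyperbolic points are those with
$\theta>0$. We assume
\begin{equation}\label{eq:H2}
\text{$S$ is a hypersurface of $\Sigma$ on which $\theta$ vanishes exactly to
order $k\ge1$.}
\end{equation}
For the lower order terms we require that near each $\brho\in\Sigma$ with
$\theta(\brho)\le0$ we have, on $\Sigma$, with some $C,\epsilon>0$,
\begin{equation}\label{eq:M}
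|\im P_{sub}|\le Ce\quad\text{and}\quad
\left\{\begin{array}{ll}
\text{(a)}&\re P_{sub}+\Tr>0,\quad\text{or}\\
\text{(b)}&|\re P_{sub}|\le(1-\epsilon)\Tr+Ce.
\end{array}\right.
\end{equation}

Let $\|\cdot\|_r$ be the norm of $H^r(\R^n)$. We say that the Cauchy problem is
\emph{$C^\infty$ well-posed} if there are $T,r_0>0$ and a neighborhood $\Omega'$
of $0\in\R^n$ with the following properties, for all $r\in\R$ and $|\tau|<T$.
\begin{enumerate}
\item For smooth $u$ supported in $[-T,\infty)\times\Omega'$,
\begin{equation}\label{eq:main}
\|u(\tau)\|_r^2+\|D_0u(\tau)\|_{r-1}^2\le C_r\int_{-T}^\tau\|Pu\|_{r+r_0}^2\,dx_0 .
\end{equation}
\item If $g\in L^2(\R;H^{r+r_0})$ vanishes for $x_0<\tau$, then $Pu=g$ has a
solution in $(-T,T)\times\Omega'$ which lies in $L^2((-T,T);H^r)$ and vanishes
for $x_0<\tau$.
\item If $P$ is a differential operator, there is $\epsilon>0$ such that the
Cauchy problem with $C^\infty$ data on $x_0=\tau$, $|\tau|<\epsilon$, and
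$C^\infty$ right-hand side has a unique $C^\infty$ solution in
$\{\tau\le x_0<\epsilon-|x'|^2\}$.
\end{enumerate}

\begin{thm}\label{thm:one}
Assume \eqref{eq:H1}--\eqref{eq:M} and that no null bicharacteristic is tangent
to $\Sigma$. If $k=1$, the Cauchy problem for $P$ is $C^\infty$ well-posed, for
any $n$ and any codimension of $\Sigma$. The same holds if $k=2$, $\theta\ge0$
and $\operatorname{codim}\Sigma=3$.
\end{thm}

We deduce this from a more general statement. Near $\brho\in S$, call a real
function $\varphi$ vanishing on $\Sigma$ \emph{adapted} if
$H_\varphi\notin T\Sigma$ and $H_gH_\varphi p|_\Sigma\in\theta C^\infty(\Sigma)$
for every $g$ vanishing on $\Sigma$. Such $\varphi$ exist: let $H_\varphi$
represent a non-zero column of the adjugate matrix of the Hessian on $\Pi$. On
$S$, the direction of $\cH=F_pH_\varphi$ is independent of $\varphi$ and tangent
to the leaves.

\begin{thm}\label{thm:two}
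Assume \eqref{eq:H1}--\eqref{eq:M} and that near each $\brho\in S$ one of the
following holds:
\begin{itemize}
\item[\rm(A)] the leaves are tangent to $S$, and $|H_\varphi^3p|^2\le C|\theta|$
on $\Sigma$ for some adapted $\varphi$;
\item[\rm(B)] $k=1$ and $\cH$ is transversal to $S$.
\end{itemize}
Then the Cauchy problem for $P$ is $C^\infty$ well-posed.
\end{thm}

For differential operators, well-posedness requires the
Ivrii--Petkov--H\"ormander condition \cite{IP,Ho1}:
\begin{equation}\label{eq:IPH}
\im P_{sub}=0,\quad|\re P_{sub}|\le\Tr\qquad\text{on }\Sigma\cap\{\theta\le0\}.
\end{equation}

\begin{cor}\label{cor:iff}
Let $P$ be a differential operator whose principal symbol is as in Theorem
\ref{thm:one} or \ref{thm:two}, with $k=1$. If \eqref{eq:IPH} holds, with strict
inequality where $\Tr>0$, the Cauchy problem is $C^\infty$ well-posed. If $n=2$,
$\operatorname{codim}\Sigma=3$ and $S$ has a point above the origin, the problem
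is $C^\infty$ well-posed if and only if \eqref{eq:IPH} holds above a
neighborhood of the origin.
\end{cor}

The cases $k=1$ and $k=2$, $\theta\ge0$, in codimension $3$, are the cases (iii)
and (ii) of \cite{Ni}. The main theorem of \cite{Ni} gives well-posedness in all
Gevrey classes. It assumes $n=2$ in case (iii), and a condition which implies
\eqref{eq:M} with alternative (a). In codimension $3$ we have $\Tr=0$ on $S$, so
(a) cannot hold on all of $S$ when $P_{sub}$ is odd in $\xi$. Thus (b) is needed
for operators which are differential in all variables.

Transitions inside the non-effective region are treated in \cite{BPP} and in
work of Nishitani quoted in \cite{Ni}. Special classes with an effective region
are treated in \cite{BB2,Es,BE,LL}. In arbitrary codimension, Bernardi and
Nishitani \cite{BN1} obtained normal forms, criteria for tangent
bicharacteristics and a factorization, as a preparation for energy estimates.
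Our Section \ref{sec:idea} overlaps with their geometric results. The invariant
$H_\varphi^3p$ goes back to \cite{BB1}. See \cite{NiB} for the theory without
transition.

\begin{rem}
Under (B) there is always a tangent bicharacteristic (Proposition
\ref{pro:bich}). For example,
\[
-D_0^2+2x_1D_0D_2+D_1^2+x_1^2(x_1+x_0)D_2^2\qquad(n=2)
\]
satisfies (B) and has $P_{sub}=0$, so its Cauchy problem is $C^\infty$
well-posed. In contrast, the problem for
$-D_0^2+2x_1D_0D_3+D_1^2+x_1^2(x_1+x_2)D_3^2$ is ill-posed \cite{BN2}. There,
for $\xi_3\ne0$, the leaves are tangent to $S$ but $H_\varphi^3p\ne0$. We do not
treat points where $\cH$ is tangent to $S$ along only a part of $S$. Case (i) of
\cite{Ni} is covered here only under (A).
\end{rem}

\begin{rem}
With $\epsilon=0$, \eqref{eq:M}(b) is the condition which Melrose conjectured to
be necessary; see \cite[Section 1]{Ni}. We do not address its necessity beyond
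Corollary \ref{cor:iff}.
\end{rem}

\section{Idea of the proof and reduction of the symbol}\label{sec:idea}

Write $t=x_0$. Near $S$ the model is $-\xi_0\eta+y^2-\theta\eta^2$, with $\eta$
dual to $y$. From \cite{Iv,BPP,Ni} we take the idea of writing $p$ as a product
plus a non-negative term, after adding multiples of $\theta\eta$ and $\eta^3$ to
a factor. From \cite{Ni} we also take the logarithmic weight attached to the
surface $y=0$, which is spacelike only where $\theta>0$.

In \cite{Ni} this weight is cut off. We bend the surface instead, using the
single function
\[
y+Kt\,\bigl(\max(-\theta,0)+\eta^2+\cdots\bigr).
\]
We regularize it at the scale $h^{2/3}$, where $1/h$ is the frequency. This
scale is dictated by the bound $y^2+\eta^4\ge ch^{4/3}$, which does not need a
positive subprincipal symbol. The weight is defined by the spectral theorem as a
function of two commuting operators. The resulting calculus gains $h^{1/3}$ at
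each step, in any dimension. We apply the weight to a symmetric first order
system derived from $P$.

We first put $p$ in normal form. A local canonical transformation which
preserves $t$ is called \emph{admissible}. It need not be homogeneous, and it
preserves the form $-\xi_0^2+a_1\xi_0+a_2$ of $p$.

\begin{lem}\label{lem:nf}
Let $\brho\in S$ and let $\varphi$ be adapted. There are admissible coordinates
centered at $\brho$ in which $\Sigma=\{\xi_0=y=\eta=z=0\}$. Here $(y,\eta)$ is a
conjugate pair, $z=(z',\xi'')$, and $z'$ consists of conjugate pairs
$(x_j,\xi_j)$. The remaining coordinates are $t$ and $w=(x'',w'')$, with $x''$
conjugate to $\xi''$. If $\cI$ is the ideal generated by $y,z,\eta^2$ among
functions independent of $\xi_0$, then
\begin{equation}\label{eq:nf}
p=-\xi_0(\xi_0+X)+q,\qquad q\in-\theta_0\eta^2+c\eta^3+\theta_0\eta\,\cI+\cI^2 .
\end{equation}
Here $\theta_0(t,w)$ is a positive multiple of $\theta$, $c=c(t,w)$, $X=0$ on
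$\Sigma$, and $\alpha:=\dif_\eta X(0)>0$. The quadratic part of $q$ at $0$ is
\begin{equation}\label{eq:q2}
y^2+q_2(z),\qquad q_2(z)=\textstyle\sum\gamma_j(x_j^2+\xi_j^2)+|\xi''|^2,\quad\gamma_j>0 .
\end{equation}
On $S$, $\cH$ is parallel to $\dif_t$. If the leaves are tangent to $S$, then
$H_\varphi^3p|_\Sigma$ is a non-vanishing multiple of $c$ plus $O(\theta)$.
\end{lem}

\begin{proof}
The restriction of $d(H_\varphi p)$ to $T\Sigma^\sigma$ is divisible by
$\theta$. Hence there is $\zeta$ vanishing on $\Sigma$ such that $d\zeta$
annihilates $T\Sigma+T\Sigma^\sigma$ and $d\zeta\equiv d(H_\varphi p)$ modulo
$\theta$ on $\Sigma$. For the Hessian at $\brho$, the vector $H_\varphi$ is null
and $\dif_{\xi_0}$ is timelike, so $\dif_{\xi_0}\zeta\ne0$. Thus $\zeta$ is a
unit times $\xi_0-\lambda(x,\xi')$. Take the latter as the new $\xi_0$.

Since $H_\zeta$ is tangent to $\Sigma$, we now have
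$\Sigma=\{\xi_0=0,\ (x',\xi')\in\Sigma_0\}$ with $\Sigma_0$ independent of $t$.
Straighten $\Sigma_0$ by \cite[Theorem 21.2.4]{Ho2}. The hyperplane $\xi_0=0$ is
orthogonal to the null vector $H_\varphi(\brho)$. So the Hessian of $q$ at $0$
is non-negative, with kernel spanned by $H_\varphi$ modulo $T\Sigma$. A linear
symplectic change in $\Pi$ \cite[Theorem 21.5.3]{Ho2}, followed by completion of
the squares involving $\xi''$, gives \eqref{eq:q2}.

The symplectic group is transitive on non-zero vectors. By the implicit function
theorem there is therefore a quadratic form in $(y,\eta,z')$, with coefficients
depending on $(t,w)$ and vanishing at $0$, whose time one flow makes $H_\varphi$
parallel to $\dif_\eta$ modulo $T\Sigma$ all along $\Sigma$. This flow fixes
$\Sigma$ and does not change $d\xi_0$ there. Now $d(\dif_\eta p)$ is a
non-vanishing multiple of $d\xi_0$ modulo $\theta$. Taylor's formula gives
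\eqref{eq:nf}, after changing the sign of $(y,\eta)$ if necessary. Computing the
determinant on $\Pi$ shows that $\theta_0/\theta>0$.

For the last assertion follow $H_\varphi$ for time $r$ from a point of $\Sigma$.
Then $\eta=ar+O(r^2)$ with $a\ne0$, and $y,z,\xi_0=O(r^2)$. The linear part of
$\varphi$ along $\Sigma$ contains only $y,\xi_0,\xi''$. So
$\dif_t\varphi=O(r^2)$, and in fact $\xi_0=O(r^3)$. The initial velocity of
$(t,w)$ is tangent to a leaf, and derivatives of $\theta_0$ along the leaves are
$O(\theta)$. Hence the coefficient of $r^3$ in $p$ is $a^3c+O(\theta)$.
\end{proof}

The next result reduces Theorem \ref{thm:one} to Theorem \ref{thm:two}. Compare
\cite[Proposition 2.1]{Ni} and \cite{BN1}.

\begin{pro}\label{pro:bich}
In the coordinates of Lemma \ref{lem:nf} put $a_0=\dif_t\theta_0(0)$,
$a_1=\dif_t^2\theta_0(0)/2$, $a=\dif_{x''}\theta_0(0)$ and $c_0=c(0)$. Suppose
either that $a_0\ne0$, or that $a_0=0$, $a_1\ge0$ and $(a_1,a,c_0)\ne0$. Then a
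null bicharacteristic is tangent to $\Sigma$ at $\brho$. Consequently, the
hypotheses of Theorem \ref{thm:one} imply {\rm(A)}.
\end{pro}

\begin{proof}
Scale $t$ so that $\alpha=2$. Let $j=3$ in the first case and $j=2$ in the
second. Assign the degrees
\[
t:\ j-1,\qquad\eta,x'':\ j,\qquad y,z:\ j+1,\qquad\xi_0:\ j+2,\qquad w'':\ 3.
\]
Modulo terms of degree at least $2j+3$, $p$ equals
\[
p_0=-2\xi_0\eta+y^2+q_2(z)-\theta_1\eta^2+c_1\eta^3,
\]
where $(\theta_1,c_1)$ is $(a_0t,0)$ in the first case and
$(a_1t^2+a\cdot x'',c_0)$ in the second. On $p_0=z'=0$, with a dot for $d/dt$,
the Hamilton equations of $p_0$ reduce to
\[
y=\eta\dot\eta,\quad\dot x''=-\frac{\xi''}\eta,\quad\dot\xi''=-\frac{a\eta}2,\quad
2\eta\ddot\eta+\dot\eta^2=\theta_1+\frac{|\xi''|^2}{\eta^2}-2c_1\eta .
\]
In the first case they have the solution $\eta=\lambda|t|^{3/2}$, $x''=\xi''=0$
on $a_0t>0$, with $15\lambda^2=4|a_0|$. In the second they have the solution
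$\eta=\lambda t^2$, $\xi''=-a\lambda t^3/6$, $x''=at^2/12$, with
$8\lambda^2+2c_0\lambda=a_1+|a|^2/9$. In both cases $\lambda$ can be taken real
and non-zero.

Return to $p$. Put $t=\pm r^{j-1}$ and divide each other coordinate by $r$
raised to its degree. Let $Z$ be the rescaled $z'$ and $Y$ the remaining
rescaled variables. The pairs $(t,\xi_0)$, $(y,\eta)$, $(x'',\xi'')$ have total
degree $2j+1$, so the Hamilton equations become
\[
r\,dY/dr=F(r,Y,Z),\qquad r\,dZ/dr=r^{-1}\beta(Y)AZ+g(r,Y,Z).
\]
Here $F,g,\beta$ are smooth where the rescaled $\eta$ is non-zero, $\beta\ne0$,
and $A$ is real, skew and invertible. At $r=0$ the $w''$ component of $F$ is
$-3w''$ plus a function of $\eta$. So the solution found above gives a zero of
$F(0,\cdot,0)$, which we move to $Y=0$.

Fix $C_0>|\dif_Zg(0)|$ and an integer $n_0>C_0$. Since $\beta A$ is invertible,
successive substitutions $Z\mapsto Z+r^iZ_i(Y)$, $1\le i\le n_0$, give
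$g(r,Y,0)=O(r^{n_0})$. They do not change $F$ or $\dif_Zg$ at $r=0$. Choose
$\epsilon\in(0,1)$ which is not the real part of an eigenvalue of
$B=\dif_YF(0)$.

Let $Y$ be continuous on $(0,r_1]$ with $|Y|\le r^\epsilon$, where $r_1$ is
small. Since $A$ is skew, small solutions of the $Z$ equation satisfy
$r\,d|Z|/dr\le C_0|Z|+Cr^{n_0}$. Differences of solutions satisfy this without
the last term. Hence the solutions vanishing at $r'$ converge as $r'\to0$,
uniformly in $Y$, to a solution $Z[Y]=O(r^{n_0})$. The $Y$ equation now reads
\[
(r\,d/dr-B)Y=F(r,Y,Z[Y])-BY=O(r+r^{2\epsilon}).
\]
Variation of constants gives a right inverse of $r\,d/dr-B$ on
$r^\epsilon L^\infty(0,r_1)$, with norm independent of $r_1$. For small $r_1$ we
obtain a map of $\{|Y|\le r^\epsilon\}$ into itself. For locally uniform
convergence it is continuous and has relatively compact image. The
Schauder--Tychonoff theorem gives a fixed point. The corresponding curve has
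$\eta\ne0$ and reaches $\brho$ with tangent $\dif_t\in T\Sigma$. Since $p$ is
constant on it, it is null.

Now assume the hypotheses of Theorem \ref{thm:one} and apply this at every point
of $S$. If $k=1$, we first find that $\cH$ is everywhere tangent to $S$, so that
$a_0=a_1=0$, and then that $a=0$ and $c_0=0$. If $k=2$, $\theta\ge0$ and the
codimension is $3$, there is no $x''$, $a_0=0$ and $a_1\ge0$; so $a_1=c_0=0$. In
both cases the leaves are tangent to $S$, and Lemma \ref{lem:nf} gives
$H_\varphi^3p=0$ on $S$. For $k\le2$ this is (A).
\end{proof}

From now on we assume (A) or (B), and $t(\brho)=0$. We make three further
normalizations.

First, in case (B) apply the time one flow of $\beta(t,w)\eta^2$, where
$\beta=0$ on $S$ and $\dif_\eta X\,\dif_t\beta=-c$ on $\Sigma$. It replaces
$\xi_0$ by $\xi_0-\eta^2\dif_t\beta+O(\eta^4)$ and $y$ by $y+2\beta\eta$. It
fixes $\eta$ and moves $z,w$ by $O(\eta^2)$. So \eqref{eq:nf} and \eqref{eq:q2}
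persist, and the new $c$ vanishes on $S$. In both cases $c$ now vanishes on $S$
to order at least $k'=\lceil k/2\rceil$.

Second, we choose a function $s$ whose restriction to $\Sigma$ defines $S$:
\[
s=s(w''),\ \ \kappa=0\quad\text{in case (A)},\qquad
s=t-s_0(w)+\kappa y\quad\text{in case (B)}.
\]
In case (B) we fix $\kappa>0$ so large that
\begin{equation}\label{eq:kappa}
\alpha':=1+\{X,s\}(0)>q_2(\{z,s\}(0)),
\end{equation}
with the convention $\{\eta,y\}=1$. In case (A), \eqref{eq:kappa} reads $1>0$.
On $\Sigma$ write $\theta_0=b\,\vt$ with $\vt=\vt(s)=\pm s^k$ and $b(t,w)>0$.
Put $b_0=b(0)$.

Third, let $K$ be a large constant and put $\psi_0=K\eta(\eta^2/3+|z|^2)$. Apply
the time one flow of $-t\psi_0$. It replaces $\xi_0$ by $\xi_0+\psi_0$, fixes
$\eta$, and moves the other coordinates by elements of $t\cI$. We arrive at
\begin{equation}\label{eq:nf2}
\begin{split}
p&=-(\xi_0+\psi_0)(\xi_0+\psi_0+X)+q,\\
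q&\in-b\vt\eta^2+s^{k'}\eta^3C^\infty+\vt\eta\,\cI+\cI^2 .
\end{split}
\end{equation}
The function $X$, and the coefficients in this representation of $q$, can be
taken \emph{independent of $K$ at $t=0$}.

\section{Weight operators}\label{sec:weight}

We use the semiclassical Weyl calculus in $x'$ (see \cite{Zw}), and put
$D=hD_t$. A \emph{standard} operator has a symbol which is bounded with all its
derivatives in $(t,x',\xi')$ and has an expansion in powers of $h$. We often use
one letter for a symbol and its quantization.

Admissible transformations are quantized by smooth families of unitary operators
on $L^2(\R^n)$ \cite[Chapter 11]{Zw}. Conjugation by such a family adds a
standard operator to $D$ and does not change the subprincipal symbol on
$\Sigma$. Until the end of the proof of Lemma \ref{lem:local}, $P$ denotes
$h^2P$, cut off away from the reference point and conjugated in this way.

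We work for $|t|\le T$, microlocally in a small neighborhood $\cU$ of
$0\in T^*\R^n$. Precisely, estimates concern functions $u=\chi^wAu_0$, where
$\chi\in C_0^\infty(\cU)$ and $A=O(h^{-C})$ is independent of $t$. They hold
modulo $O(h^\infty)(\|u_0\|+\|Du_0\|)$, or the square of this quantity. Symbols
and functions may thus be cut off outside bounded sets.

The operators $y$ and $s$ are self-adjoint and commute. In case (A), $s$ also
commutes with $D,\eta,z$. In case (B), $s_0$ commutes with $D,y,\eta$. A function
$g(t,y,s;h)$ defines an operator by the spectral theorem. Put
\[
\delta=h^{2/3}.
\]
We say that $g$ is \emph{of class $m$} if
$|\dif_{y,s}^\beta g|\le C_\beta m\delta^{-|\beta|}$ on bounded sets. A
\emph{weight} is a function $m$ of class $m$ with $h^C\le m\le h^{-C}$. Let
$\cO(m)$ be the set of operators which, for every $j$, are modulo $O(h^j)$
finite sums $\sum A_ig_i$, with $A_i$ standard and $g_i$ of class $m$. We use
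the same notation for matrices.

\begin{lem}\label{lem:calc}
Let $m,m'$ be weights. If $A$ is standard and $g$ is of class $m$, then
\begin{equation}\label{eq:exp}
gA=\sum_{|\beta|<j}\frac1{\beta!}(\ad_{y,s}^\beta A)\,\dif^\beta g+O(h^{j/3-C}),
\end{equation}
where $h^{-|\beta|}\ad_{y,s}^\beta A$ is standard and $C$ is independent of $j$.
Operators in $\cO(m)$ are microlocal, their adjoints are in $\cO(m)$, and
\[
\cO(m)\cO(m')\subset\cO(mm'),\qquad[\cO(m),\cO(m')]\subset\cO(h^{1/3}mm').
\]
If the first derivatives of $g$ are of class $m'$, then
$[g,\cO(m)]\subset\cO(hmm')$. Operators in $\cO(1)$ are uniformly bounded.
\end{lem}

\begin{proof}
Cut $g$ off to compact support, put $Z=(y,s)$, and write
$g(Z)=(2\pi)^{-2}\int\hat g(\tau)e^{i\tau\cdot Z}d\tau$. The Taylor expansion of
$e^{i\tau\cdot Z}Ae^{-i\tau\cdot Z}$ in $\tau$ has remainder $O(h^j|\tau|^j)$.
Moreover $\int|\tau|^j|\hat g|\,d\tau\le C_j\delta^{-j}h^{-C}$. This proves
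\eqref{eq:exp}. The other assertions follow from it, since $h/\delta=h^{1/3}$.
\end{proof}

We shall use the weights
\[
R=(\vt^2+\delta^2)^{1/4},\qquad\vt_\pm=\frac{R^2\pm\vt}2,\qquad
\mu=\begin{cases}1&\text{in case (A)},\\R^{-2}&\text{in case (B)}.\end{cases}
\]
They satisfy $R\ge h^{1/3}$, $\mu R^2\le C$ and $\vt_+\vt_-=\delta^2/4$. The
derivatives $\dif_s\vt_\pm$ are of class $1$.

Two subclasses of $\cO(m)$ are needed. The class $\cO_0(m)$ is defined like
$\cO(m)$, but with $g_i=g_i(s)$, $|\dif_s^lg_i|\le C_lmR^{-2l}$, and remainders
whose $t$-derivative is also $O(h^j)$. These classes are stable under products
and adjoints. We have $R^a\in\cO_0(R^a)$, $\vt,\vt_\pm\in\cO_0(R^2)$ and
$s^{k'}\in\cO_0(R)$. The commutation properties of $s$ give
\begin{equation}\label{eq:tame}
[\ell,\cO_0(m)]\subset\cO_0(h\mu m)\quad(\ell=y,\eta,z_j),\qquad
[D,\cO_0(m)]\subset\cO(h\mu m).
\end{equation}

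The class $o(m)$ is spanned by the $\cO(R^\epsilon m)$, $\epsilon>0$, and the
$A\,\cO(m)$, where $A$ is standard with principal symbol vanishing at the
origin. It is stable under adjoints, and its product with $\cO(m')$ on either
side lies in $o(mm')$. Commutation with a standard operator maps $o(m)$ into
$o(h^{1/3}m)$. A given element of $o(1)$ has arbitrarily small norm on our
functions once $\cU$, $T$ and $h$ are small.

Now define
\[
f=y+Kt\,\vt_-(s)\quad\text{in case (A)},\qquad
f=y+K\int_0^s\vt_-(s')\,ds'\quad\text{in case (B)}.
\]
Put $\omega=(f^2+\delta^2)^{1/2}$ and $\nu=\omega^{-1}+\mu$. With a large
constant $N$ let
\[
W=e^{-N\Psi},\qquad\Psi=\arsinh(f/\delta)+
\begin{cases}t&\text{in case (A)},\\\arsinh(s/\delta)&\text{in case (B)}.\end{cases}
\]
Then $\omega,\nu,W$ are weights, and $|f-y|\le C(\vt_-+\delta)$. The constants
will be chosen in the order $K_1,K_2,K,N$, where $K_1,K_2$ appear in the next
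section. After that $\cU,T,h$ are taken small.

Suppose that $m$, $m'$ and $A\in\cO(m)$ do not depend on $N$. Since
$WAW^{-1}-A\in\cO(h^{1/3}m)$, we have for $h<h_0(N)$
\begin{equation}\label{eq:unif}
\|m'WAu\|\le C\|m'mWu\|,\qquad C\text{ independent of }N.
\end{equation}

\begin{lem}\label{lem:hardy}
Let $m$ be $1$, $\mu^{1/2}$ or $R\omega^{-1/2}$. For large $N$, with $C$
independent of $N$,
\begin{align}
\delta\|mWu\|&\le C(\|mWyu\|+\|mW\eta^2u\|),\label{eq:hardy}\\
\|\omega^{1/2}\vt_+^{1/2}Wu\|&\le
C(\|R\omega^{-1/2}Wyu\|+\|R\omega^{-1/2}W\eta^2u\|).\label{eq:crit}
\end{align}
\end{lem}

\begin{proof}
Pass to a spectral representation of $s$ in case (A) and of $s_0$ in case (B).
Then $mW=e^{-\Phi}$ is a function of $y$ and of parameters. With
$\nu_0=\omega^{-1}+\kappa\mu$, its total $y$-derivatives satisfy
$\Phi'\ge(N-C)\nu_0$ and $|\Phi''|\le CN\nu_0^2$. So $|\Phi''|\le\Phi'^2/2$ for
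large $N$. For $L=e^{-\Phi}\eta e^\Phi=\eta-ih\Phi'$ we have
\[
L^*L=\eta^2+h^2(\Phi'^2-\Phi''),\qquad LL^*=\eta^2+h^2(\Phi'^2+\Phi'').
\]
Hence $\|\eta v\|\le\|Lv\|$ and $\|L^*v\|\le2\|Lv\|$. It follows that
$\|\eta v\|^2\le(L^*Lv,v)\le2\|L^2v\|\|v\|$. Together with
$h\|v\|^2\le2\|yv\|\|\eta v\|$ this gives $h^2\|v\|^3\le8\|yv\|^2\|L^2v\|$.
Taking $v=e^{-\Phi}u$ proves \eqref{eq:hardy}.

Since $\vt_-\vt_+^{1/2}\le\delta R$, we have
$\omega\vt_+^{1/2}\le CR(|y|+\delta)$. So \eqref{eq:crit} follows from
\eqref{eq:hardy} with $m=R\omega^{-1/2}$.
\end{proof}

\section{Factorization and lower order terms}

If $\Tr(\brho)>0$, then (b) implies (a) in \eqref{eq:M}. So in case (b) we may
assume that there are no variables $z'$. Put $\Lambda_0=D+\psi_0$ and
\begin{gather*}
\psi_1=K_1(\vt_+\eta+\eta\vt_+)/2+K_2\eta^3,\qquad
\Lambda=\Lambda_0+\psi_1,\qquad M=\Lambda_0+X-\psi_1,\\
Q={}^t(y,\ z,\ \eta^2,\ R\eta,\ h^{1/2}),\qquad\cA=\cO(\mu)Q+\cO(\mu\delta).
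\end{gather*}
The entry $h^{1/2}$ is omitted in case (b). Let $\mathbf e_1$ and $\mathbf e_2$
be the basis vectors corresponding to the entries $R\eta$ and $\eta^2$.

\begin{pro}\label{pro:fact}
One can choose $K_1\ge2b_0/\alpha$ and $K_2>0$, independently of $K$, so that
\begin{equation}\label{eq:fact}
\begin{gathered}
P=-M\Lambda+Q^*GQ+h\mathcal R,\qquad
\mathcal R\in\cA+\cO(1)\Lambda+\cO(\vt_+^{1/2}),\\
[\Lambda,Q]\in h\bigl(\cA+\cO(\vt_+)\bigr),\qquad[\Lambda,G]\in\cO(h\mu).
\end{gathered}
\end{equation}
Here $G=G^*\in\cO_0(1)$ and $G=G_0(s)+o(1)$. The matrix $G_0$ is independent of
$K$ and uniformly positive definite, and
\begin{equation}\label{eq:G11}
(G_0\mathbf e_1,\mathbf e_1)=R^{-2}\bigl((K_1\alpha-b_0)\vt_++b_0\vt_-\bigr).
\end{equation}
Modulo $o(1)$, the operator $G_1=(ih)^{-1}[y,G]\in\cO_0(1)$ has a bound
independent of $K$.
\end{pro}

\begin{proof}
\emph{Step 1: the term $h\eta$.} Let $\cJ=\cI+\vt\eta\,C^\infty$. Standard
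operators with principal symbol in $\cJ$ belong to $\cO(1)Q+\cO(h)$. Conjugating
$P$ by an elliptic operator with symbol $a(t,w)$ changes the coefficient of $h$
by $i\eta\,\dif_\eta X\,\dif_ta/a$, modulo $\cJ$ and multiples of $\xi_0$. By
solving an ordinary differential equation in $t$ we can thus remove the term
$h\eta$. We include this conjugation in the definition of $P$. Since
$\{X,\xi_0+\psi_0\}=0$ on $\Sigma$, we get
\[
P=-(\Lambda_0+X)\Lambda_0+q^w+hP_{sub}(t,w)^w\quad\text{modulo }h(\cA+\cO(1)\Lambda).
\]

\emph{Step 2: the principal part.} Write $q=\sum q_{ij}\ell_i\ell_j$ according
to \eqref{eq:nf2}, with $(\ell_i)=(y,z,\eta^2,\eta)$ and $(q_{ij})$ real
symmetric. Then $q^w=\sum\ell_iq_{ij}^w\ell_j+\cO(h^2)$. In the row of $\eta$,
the diagonal entry is $-b\vt+\cO_0(h)$. The entry facing $\eta^2$ is a standard
multiple of $s^{k'}$ plus $\cO_0(h)$, and the others are in $\cO_0(R^2)$.
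Writing $\eta=R^{-1}(R\eta)$ therefore gives a contribution to $G$ which lies in
$\cO_0(1)$.

Next,
\[
-(\Lambda_0+X)\Lambda_0=-M\Lambda+[\Lambda_0,\psi_1]+X\psi_1-\psi_1^2 .
\]
By \eqref{eq:tame}, the entries of $Q\,\cO_0(1)$ and $Q^*\cO_0(1)$ are in $\cA$,
and $[\Lambda_0,\psi_1]\in h\cA$. Also
\[
\psi_1=K_1\vt_+\eta+K_2\eta^3+\cO_0(h\mu R^2)=EQ+\cO_0(h\mu R^2),
\]
where the row $E$ lies in $\cO_0(1)\cap o(1)$. So modulo $h\cA$, $\psi_1^2$
equals $Q^*E^*EQ$, which contributes $o(1)$ to $G$.

Write $X=\eta X_0+\sum_{\ell=y,z_j}\ell X_\ell+\cO_0(h)$ with self-adjoint
standard $X_0,X_\ell$. Modulo $h\cA$ we have
\[
X\psi_1=K_1\eta X_0\vt_+\eta+K_2\eta^2X_0\eta^2+\textstyle\sum_\ell\ell X_\ell EQ .
\]
The right-hand side differs from its adjoint by an element of
$h(\cA+\cO(\vt_+))$. This follows from \eqref{eq:tame}, from $[y,\eta]=ih$, and
from the fact that commutators of $\vt_+$ with standard operators are in
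$\cO_0(h)$. We put its self-adjoint part into $Q^*GQ$. Modulo $o(1)$, this adds
$K_1\alpha\vt_+/R^2$ and $K_2\alpha$ to the diagonal entries for $\mathbf e_1$
and $\mathbf e_2$, and nothing else. We obtain \eqref{eq:G11}. That entry is at
least $b_0$.

\emph{Step 3: the real part of $P_{sub}$.} In case (a) choose $0\le\lambda<1$
with $\re P_{sub}+\lambda\sum\gamma_j>0$ at $0$, and use
\[
h\re P_{sub}=h\bigl(\re P_{sub}+\lambda\textstyle\sum\gamma_j\bigr)
+i\lambda\sum\gamma_j(x_j\xi_j-\xi_jx_j).
\]
The first term gives a positive diagonal entry for $h^{1/2}$. The second keeps
the $(y,z)$ block positive definite.

In case (b) we have $\re P_{sub}=r:=s^{k'}\tilde r(t,w)$ modulo $\cI$, and
\[
hr=i(\eta ry-yr\eta)+h\cO(1)y .
\]
This adds the entries $\mp i\tilde r(0)s^{k'}/R$ between $y$ and $R\eta$. We
check that the $(y,R\eta)$ block stays uniformly positive definite.
\begin{itemize}
\item If $k$ is odd, the new entries are in $o(1)$ and we omit them from $G_0$.
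\item If $k$ is even and $\vt\le0$, then $e=0$ and
$\Tr/(b_0|\vt|)^{1/2}\to1$ at $0$. So $\tilde r(0)^2<b_0$, while $|s|^{k'}\le R$.
\item If $k$ is even and $\vt\ge0$, then $\vt_+\ge R^2/2$ and we take $K_1$
large.
\end{itemize}
In all cases $G_0$, with the row and column of $\eta^2$ deleted, is uniformly
positive definite. For large $K_2$, so is $G_0$. The statements about $K$ follow
from the remark after \eqref{eq:nf2}.

\emph{Step 4: the imaginary part of $P_{sub}$.} Modulo $\cI$ we may replace
$\im P_{sub}(t,w)$ by $B=\im P_{sub}(t+\kappa y,w)$. Where $\theta>0$, $e^2$ is
comparable to $\theta$. So $B$ is divisible by $s^{k'}$ and vanishes where
$\vt\le0$. In particular $B^w\in\cO(R)$. We claim that
$B^w\in\cO(\vt_+^{1/2})$. For even $k$ this is clear.

Let $k$ be odd, say $\vt=s^k$. For $\lambda\le0$, division by $(s-\lambda)^j$
acts on smooth symbols supported in $s\ge0$, with bounds uniform in $\lambda$.
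Successive divisions give $B^w=(s-\lambda)^jB_{j,\lambda}+O(h^j)$, with
$B_{j,\lambda}$ uniformly bounded. So the spectral projection onto
$|s-\lambda|\le\delta^{1/k}$, composed with $B^w$, is $O(h^\infty)$. Summing over
$O(\delta^{-1/k})$ values of $\lambda$, we get
$B^w=\chi(\vt/\delta)B^w+O(h^\infty)$, where $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. The function $\chi(\vt/\delta)$ is of class
$\vt_+^{1/2}/R$. This proves the claim.

\emph{Step 5: commutators.} The brackets of $\psi_0+K_2\eta^3$ with $y$ and $z$
are in $\cI$, and $[\vt_+\eta,y]=-ih\vt_+$. The $\cO_0(h)$ term of $\psi_1$
contributes $h\cA$. By \eqref{eq:tame} the other terms of $[\Lambda,Q]$ are in
$\cO(h\mu R)\eta\subset h\cA$. Finally $[\Lambda,G]\in\cO(h\mu)$ follows from
\eqref{eq:tame} and $[\vt_+,G]\in\cO(h)$.
\end{proof}

\section{Transformed operators $M^\sharp$, $\Lambda^\sharp$, $Q^\sharp$}

Define $A^\sharp$ by $WAW^{-1}=A-ihNA^\sharp$, so that
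\begin{equation}\label{eq:prod}
(AB)^\sharp=A^\sharp B+AB^\sharp-ihNA^\sharp B^\sharp .
\end{equation}
In this section the bounds implicit in $\cO$ and $o$ may depend on $N$. Let $J$
be the column $(R,\eta,z)$; its entries are in $o(1)$. Let $d$ be the constant
vector with entries $\{z_j,s\}(0)$ in the places of the $z_j$ in $Q$, and zero
elsewhere. Let $G_{1,j}$ be the row of $G_1$ corresponding to $z_j$. The errors
will lie in
\begin{align*}
\cK&=o(\omega^{-1})J+o(\mu)+\cO(\omega^{-1/2}),\\
\cK_2&=J^*o(\omega^{-1})J+\cO(\omega^{-1/2})J+J^*\cO(\omega^{-1/2})+o(\mu)+\cO(1).
\end{align*}
Since $\omega\ge h^{2/3}$ and $\mu\le h^{-2/3}$,
\begin{equation}\label{eq:scale}
\cO(h\nu^2)\subset\cO(\omega^{-1/2})+o(\mu),\qquad
\cO(h^2\nu^3)\subset\cO(1)+o(\mu).
\end{equation}

\begin{lem}\label{lem:sharp}
We have
\begin{align*}
M^\sharp&\in\alpha\omega^{-1}+\alpha'\mu+o(\nu),\\
Q^\sharp&\in(R\mathbf e_1+2\eta\mathbf e_2)\omega^{-1}+\mu d+\cK^*,\\
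(Q^*G)^\sharp&\in\omega^{-1}\bigl(\mathbf e_1^*G_0R+2\mathbf e_2^*G_0\eta
+\textstyle\sum G_{1,j}z_j\bigr)+\mu d^*G_0+\cK,\\
\Lambda^\sharp&\in(K\vt_-+K_1\vt_+)\omega^{-1}+(K+3K_2)\eta\omega^{-1}\eta
+K\textstyle\sum z_j\omega^{-1}z_j+\mu+\cK_2 .
\end{align*}
\end{lem}

\begin{proof}
Functions of $(y,s)$ commute with $W$, and direct differentiation gives
\[
D^\sharp=K\vt_-\omega^{-1}+\mu,\qquad
\eta^\sharp=(1+K\kappa\vt_-)\omega^{-1}+\kappa\mu .
\]
In case (A), $z_j^\sharp=0$. In case (B), $\dif^\beta\Psi$ is of class
$\nu^{|\beta|}$ for $\beta\ne0$, so \eqref{eq:exp} gives
\[
z_j^\sharp=\{z_j,s\}(K\vt_-\omega^{-1}+\mu)+\cO(h\nu^2).
\]
In both cases $[\ell,\ell'^\sharp]\in\cO(h\nu^2)$ for $\ell,\ell'$ among
$\eta,z_j$. With \eqref{eq:prod} and \eqref{eq:scale} this yields the formula
for $Q^\sharp$. It also yields
\[
(\eta^3)^\sharp=3\eta\eta^\sharp\eta,\qquad
(\eta z_j^2)^\sharp=z_j\eta^\sharp z_j+2\eta z_j^\sharp z_j
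\]
modulo $\cO(h\nu^2)J+J^*\cO(h\nu^2)+\cO(h^2\nu^3)$. Since
$J^*\cO(\mu)J\subset o(\mu)$, the formula for $\Lambda^\sharp$ follows. So does
$\psi_0^\sharp,\psi_1^\sharp\in o(\nu)$.

For $A\in\cO_0(1)$, \eqref{eq:exp} gives
\[
A^\sharp=(ih)^{-1}\bigl([y,A]\omega^{-1}+[s,A]\dif_s\Psi\bigr)+\cO(h^{1/3}\nu).
\]
Here $\dif_s\Psi$ lies in $o(\omega^{-1})$ in case (A) and in
$\mu+o(\omega^{-1})$ in case (B). Taking $A=X$ gives the formula for $M^\sharp$.
Taking $A=G$ gives $G^\sharp\in\omega^{-1}G_1+o(\omega^{-1})+\cO(\mu)$.

It remains to compute $(Q^*G)^\sharp$ from \eqref{eq:prod}. The last term there
is in $\cO(h\nu^2)$. In the first term we compute $(Q^*)^\sharp$ like $Q^\sharp$
and move $J$ to the right of $G$ by \eqref{eq:tame}. For $Q^*G^\sharp$, note
first that $Q^*\cO(\mu)\subset o(\mu)$. The entries of $Q^*$ other than the
$z_j$ map $\cO(\omega^{-1})$ into $\cK$. Indeed $y\in\cO(\omega)+\cO(R^2)$, the
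entries $\eta R$ and $h^{1/2}$ are in $o(R)$, and
\[
\eta^2\cO(\omega^{-1})\subset\eta\,\cO(\omega^{-1})\eta+\eta\,\cO(\omega^{-1}R).
\]
Finally $z_j\,o(\omega^{-1})\subset o(\omega^{-1})z_j+o(\omega^{-1}R)$, and
$[z_j,\omega^{-1}G_1]\in\cO(h\nu^2)$.
\end{proof}

\section{Energy estimate near $S$}

Put
\begin{gather*}
v=W\Lambda u,\qquad V=WQu,\qquad U=(v,V),\qquad\cE=\|v\|^2+(GV,V),\\
\cD=\|\omega^{-1/2}v\|^2+\|\omega^{-1/2}JV\|^2+\|\mu^{1/2}U\|^2,
\end{gather*}
where $JV$ lists all products of an entry of $J$ with an entry of $V$. By
Proposition \ref{pro:fact}, $\cE$ is comparable to $\|U\|^2$, and
\begin{align*}
Mv-Q^*GV&=ihN\bigl(M^\sharp v-(Q^*G)^\sharp V\bigr)+W(h\mathcal Ru-Pu),\\
\Lambda V-Qv&=ihN\bigl(\Lambda^\sharp V-Q^\sharp v\bigr)+W[\Lambda,Q]u .
\end{align*}
Pair these equations with $v$ and $GV$, add, and take imaginary parts. Since
$M-D$, $\Lambda-D$ and $G$ are self-adjoint, we get
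\begin{equation}\label{eq:id}
\begin{split}
\frac{d\cE}{dt}={}&-2N\cF+\frac ih([\Lambda,G]V,V)-2\im(W\mathcal Ru,v)\\
&-\frac2h\im(GW[\Lambda,Q]u,V)+\frac2h\im(WPu,v),
\end{split}
\end{equation}
where
\[
\cF=\re\bigl[(M^\sharp v,v)+(G\Lambda^\sharp V,V)
-((Q^*G)^\sharp V,v)-(GQ^\sharp v,V)\bigr].
\]

\begin{lem}\label{lem:flux}
For large $K$ there is $c>0$ such that, for each $N$ and for small $\cU,T,h$,
\[
\cF\ge c\,\cD-C_N\|U\|^2 .
\]
\end{lem}

\begin{proof}
For each entry $J_i$ of $J$ we have $GJ_i=J_i(G_0+o(1))+\cO(h\mu)$, and
$\cO(h\mu\omega^{-1})\subset o(\mu)$. Hence the errors in Lemma \ref{lem:sharp},
and the replacement of $G$ by $G_0$, cost at most
$\epsilon\cD+C_{N,\epsilon}\|U\|^2$. Here $\epsilon$ is as small as we wish. Two
groups of terms remain.

The terms containing $\mu$ form the Hermitian form
\[
\alpha'\|a\|^2+(G_0A,A)-2\re(G_0d\,a,A),
\]
evaluated at $(a,A)=\mu^{1/2}U$. Since $d$ is real,
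$(G_0d,d)=q_2(\{z,s\}(0))$. So this form is positive definite by
\eqref{eq:kappa}.

For the other terms put $a=\omega^{-1/2}v$,
$(A_R,A_\eta,A_j)=\omega^{-1/2}JV$ and $\lambda=(K\vt_-+K_1\vt_+)/R^2$. They are
\begin{align*}
&\alpha\|a\|^2+(\lambda G_0A_R,A_R)-2\re(G_0\mathbf e_1a,A_R)\\
&+(K+3K_2)(G_0A_\eta,A_\eta)-4\re(G_0\mathbf e_2a,A_\eta)\\
&+\textstyle\sum_j\bigl[K(G_0A_j,A_j)-\re(G_{1,j}A_j,a)\bigr].
\end{align*}
For $K\ge K_1$, \eqref{eq:G11} gives
$(G_0\mathbf e_1,\mathbf e_1)\le(\alpha-b_0/K_1)\lambda$. Completing the square,
we see that the first line is at least
\[
(b_0/K_1)\|a\|^2+c\|A_R-\lambda^{-1}\mathbf e_1a\|^2 .
\]
The other two lines are at least
$cK(\|A_\eta\|^2+\sum\|A_j\|^2)-CK^{-1}\|a\|^2$, with $c,C$ independent of $K$.
So the sum is positive definite for large $K$. Neither group involves $N$ in its
coefficients, and the lemma follows.
\end{proof}

\begin{pro}\label{pro:energy}
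For large $N$ and small $\cU,T,h$,
\begin{gather}
d\cE/dt\le C\|U\|^2+2h^{-1}\|WPu\|\,\|U\|,\label{eq:E1}\\
\delta\|Wu\|+\|WDu\|\le C\|U\|.\label{eq:E2}
\end{gather}
For every standard $\chi$ independent of $t$,
\begin{equation}\label{eq:E3}
\|W[\chi,P]u\|\le Ch\|U\|,\qquad
\|W(\ad_\chi^jP)u\|\le C_jh^j\delta^{-1}\|U\|\quad(j\ge2).
\end{equation}
\end{pro}

\begin{proof}
We bound the three middle terms on the right of \eqref{eq:id} by $C\cD$, with
$C$ independent of $N$. For $[\Lambda,G]$ and for the classes $\cA$ and
$\cO(1)\Lambda$ this follows from \eqref{eq:unif} and from \eqref{eq:hardy} with
$m=\mu^{1/2}$. The $\cO(\vt_+^{1/2})$ part of $\mathcal R$ and the $\cO(\vt_+)$
part of $h^{-1}[\Lambda,Q]$ contribute at most
\[
C\|\omega^{1/2}\vt_+^{1/2}Wu\|\bigl(\|\omega^{-1/2}v\|+\|R\omega^{-1/2}V\|\bigr).
\]
This is at most $C\cD$ by \eqref{eq:crit}. Lemma \ref{lem:flux} now gives
\eqref{eq:E1} for large $N$.

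Since $D-\Lambda\in\cO(1)Q+\cO(h)$, \eqref{eq:E2} follows from \eqref{eq:hardy}.
For $j\ge1$ we have $\ad_\chi^jP=h^j(AD+A')$ with $A,A'$ standard. For $j=1$ the
principal symbol of $A'$ is a constant multiple of $\{p,\chi\}|_{\xi_0=0}$,
which lies in $\cJ$ by \eqref{eq:nf2}. This proves \eqref{eq:E3}.
\end{proof}

\section{Energy estimates away from $S$}

The remaining points are classical (see \cite{Ho1,NiB}). To combine them with
the points of $S$ we need their estimates in the same form.

\begin{lem}\label{lem:other}
Let $(0,\bar\xi')$, $\bar\xi'\ne0$, not be the projection of a point of $S$.
After an admissible transformation there are $W$, $U$ and $\cE$ such that
$W^{\pm1}=O(h^{-C})$, $\cE$ is comparable to $\|U\|^2$, and
\eqref{eq:E1}--\eqref{eq:E3} hold near this point.
\end{lem}

\begin{proof}
In each case we specify $M,\Lambda,Q,G,W$, define $U$ and $\cE$ as before, and
use \eqref{eq:id}. The bounds \eqref{eq:E2} and \eqref{eq:E3} will be immediate
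from the choice of $Q$.

\emph{Simple roots.} We may assume $p=-\xi_0^2+q$ with $q>0$. Take
$M=\Lambda=D$, $Q=W=1$ and $G=q^w$.

\emph{Points with $\theta<0$.} Now $\Pi$ is spacelike, so it lies in a spacelike
hyperplane of the normal space. Choose $\zeta$ vanishing on $\Sigma$ such that
$d\zeta$ annihilates $T\Sigma+T\Sigma^\sigma$ and defines this hyperplane at the
point. As in Lemma \ref{lem:nf} we get $p=-\xi_0(\xi_0+X)+q$ and
$\Sigma=\{\xi_0=z=0\}$, where $q$ has quadratic part $q_2(z)$. Here
$\im P_{sub}=0$ on $\Sigma$, and (a) holds because $\Tr>0$. Take $W=1$,
$\Lambda=D$, $M=D+X$ and $Q={}^t(z,h^{1/2})$. Step 3 of Proposition
\ref{pro:fact} gives a positive definite standard $G$ with
$P=-M\Lambda+Q^*GQ+h(\cO(1)D+\cO(1)Q)$. Since $[\Lambda,Q]=0$, \eqref{eq:E1}
follows.

\emph{Points with $\theta>0$.} We may assume $p=-\xi_0^2+\sum\phi_j^2$ with
independent $d\phi_j$. At the point put $a_j=\{\xi_0,\phi_j\}$ and
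$A_{ij}=\{\phi_j,\phi_i\}$. Since $\Pi$ contains a timelike vector, there is
$(\beta_0,\beta)$ with $a\cdot\beta>|A\beta+\beta_0a|$. We can take $\beta_0=0$.
Indeed, if $a=A\beta'$ we replace $\beta$ by $\beta+\beta_0\beta'$, and otherwise
we choose $\beta\in\operatorname{Ker}A$ with $a\cdot\beta>0$. Thus
$f=\sum\beta_j\phi_j$ satisfies $\dif_tf>|\{\phi,f\}|$ at the point.

Use Lemma \ref{lem:calc} with the single operator $f$ in place of $(y,s)$. The
proof of \eqref{eq:exp} also applies to $A=D$. Take $M=\Lambda=D$, $G=I$,
$Q={}^t(\phi,h^{1/2})$ and
\[
\omega=(f^2+h)^{1/2},\qquad W=\exp\bigl(-N\arsinh(f/h^{1/2})\bigr).
\]
Modulo $\cO(h^{1/3}\omega^{-1})$ we have $D^\sharp=(\dif_tf)\omega^{-1}$ and
$\phi_j^\sharp=\{\phi_j,f\}\omega^{-1}$. So $\cF\ge c\|\omega^{-1/2}U\|^2$. Also
$\mathcal R\in\cO(1)D+\cO(1)$, $[D,Q]\in\cO(h)$, and
\[
\|\omega^{1/2}Wu\|^2=\|\omega^{-1/2}Wfu\|^2+h\|\omega^{-1/2}Wu\|^2
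\le C\|\omega^{-1/2}U\|^2 .
\]
Hence \eqref{eq:E1} holds for large $N$.
\end{proof}

\section{Completion of the proofs}

The weights lose powers of $h$, so commutators with cutoffs cannot be absorbed
directly. We suppress them with a weight of variable order. This plays the role
of the finite propagation of wave front sets in \cite{NiB}.

\begin{lem}\label{lem:local}
For each $(0,\bar\xi')$, $\bar\xi'\ne0$, there are $T,l>0$ and cutoffs
$\chi_0,\chi_1$, supported close to this point and equal to $1$ near it, such
that
\[
\|\chi_0u(\tau)\|^2+\|\chi_0Du(\tau)\|^2\le
C\int_{-T}^\tau\bigl(h^{-2l}\|\chi_1Pu\|^2+\|u\|^2+\|Du\|^2\bigr)dt
\]
for $|\tau|\le T$, small $h$, and $u$ vanishing for $t<-T$.
\end{lem}

\begin{proof}
The statement is unaffected by the conjugations made above, after changing the
cutoffs and decreasing $T$. So we may use \eqref{eq:E1}--\eqref{eq:E3}. Let
$W^{\pm1}=O(h^{-l_0})$. Choose $0\le\chi\le1$ and
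$\chi_0,\chi_1\in C_0^\infty(\cU)$, all independent of $t$, with $\chi=0$ near
$\operatorname{supp}\chi_0$ and $\chi_1=1$ near $\operatorname{supp}(1-\chi)$.
Put
\[
l=2l_0+3,\qquad L=\log(1/h),\qquad E=\exp(-lL\chi^w).
\]
By the sharp G{\aa}rding inequality, $E=O(1)$. By the spectral theorem, $E-1$ is
divisible by $\chi^w$ and $E-h^l$ by $1-\chi^w$, with quotients $O(h^{-C})$.
Hence $u_1=E\chi_1u$ is microlocalized in $\cU$, and
\[
\chi_0u_1=\chi_0u+O(h^\infty)u,\qquad\|E[P,\chi_1]u\|\le Ch^l(\|u\|+\|Du\|).
\]

Taylor's formula gives the asymptotic expansion
$EPE^{-1}\sim\sum(-lL)^j\ad_\chi^jP/j!$. Form $U$ and $\cE$ from $u_1$. By
\eqref{eq:E3}, $\|W(EPE^{-1}-P)u_1\|\le ChL\|U\|$. So \eqref{eq:E1} gives
\[
d\cE/dt\le C_1L\,\cE+Ch^{-2-2l_0}\|EP\chi_1u\|^2+O(h^\infty)(\|u\|^2+\|Du\|^2).
\]
Decrease $T$ so that $2C_1T\le1$. Integration then loses at most a factor
$h^{-1}$. By \eqref{eq:E2}, $\|u_1\|^2+\|Du_1\|^2\le Ch^{-2l_0-2}\cE$. Since
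$2l\ge4l_0+5$, we obtain the assertion, up to an additional term
$O(h^\infty)(\|\chi_1u(\tau)\|^2+\|\chi_1Du(\tau)\|^2)$. This term is bounded by
the stated integral: write $\chi_1u$ and $\chi_1Du$ as integrals of their
$t$-derivatives, and express $\chi_1D^2u$ through $\chi_1Pu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:one}]
We return to the original operator $P$. Cover
$\{0\}\times\{1/2\le|\xi'|\le2\}$ by finitely many open sets on which a cutoff
$\chi_0$ from Lemma \ref{lem:local} equals $1$. They also cover
$\overline{\Omega'}\times\{1/2\le|\xi'|\le2\}$ for some neighborhood $\Omega'$ of
$0$. Let $u$ be supported in $[-T,\infty)\times\Omega'$.

Apply the lemma to $\beta(hD')u$, where $\beta\in C_0^\infty(\R^n\setminus0)$
equals $1$ near the supports of all the $\chi_1$. Multiply by $h^{-2r}$ and sum
over small dyadic $h$. The low frequencies are estimated by integrating in $t$,
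as at the end of the last proof. We get
\[
\|u(\tau)\|_r^2+\|D_0u(\tau)\|_{r-1}^2\le C_r\int_{-T}^\tau
\bigl(\|Pu\|_{r+r_0}^2+\|u\|_r^2+\|D_0u\|_{r-1}^2\bigr)dt,
\]
with $T$ and $r_0$ independent of $r$. Gronwall's lemma gives \eqref{eq:main}.

The hypotheses are preserved by taking the adjoint and by reversing time. Thus,
for $v\in C_0^\infty((-T,T)\times\Omega')$,
\[
\int_\tau^T\|v\|_{-r-r_0}^2dt\le C\int_\tau^T\|P^*v\|_{-r}^2dt .
\]
The Hahn--Banach theorem gives property 2.

Let $P$ be differential. The hypotheses are invariant under changes of
coordinates and under multiplication of $P$ by a positive function. So
\eqref{eq:main} also holds in the coordinates $(x_0+|x'|^2,x')$. For small
$\epsilon$, a function on $\{x_0+|x'|^2<\epsilon\}$ which vanishes for
$x_0<-\epsilon$ has small compact support on each new time slice. The estimate
therefore gives uniqueness in this region. By approximation this applies to the
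solutions in property 2, whose first two $x_0$-derivatives are locally
controlled by the equation. For smooth $g$ these solutions thus coincide for all
large $r$. They are then smooth in $x'$, and by the equation also in $x_0$.
General Cauchy data are reduced to this case by subtracting a Borel sum of the
formal solution.

This proves Theorem \ref{thm:two}. Theorem \ref{thm:one} follows by Proposition
\ref{pro:bich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Since $k=1$ and $\im P_{sub}=0$ for $\theta\le0$, we have
$|\im P_{sub}|\le C\max(\theta,0)\le C'e$. At non-effective points with $\Tr>0$,
(a) holds by assumption. If $\Tr(\brho)=0$ and $\theta(\brho)\le0$, then
$\brho\in S$ and $\Pi$ has rank $2$. In that case $\Tr+e=|\theta|^{1/2}$, and
\eqref{eq:IPH} gives $P_{sub}=O(\theta)$. So (b) holds near $\brho$. This proves
the first assertion.

Now let $n=2$ and $\operatorname{codim}\Sigma=3$, and write locally
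$p=-(\xi_0-a)^2+\phi_1^2+\phi_2^2$. Then
\[
\theta=\{\xi_0-a,\phi_1\}^2+\{\xi_0-a,\phi_2\}^2-\{\phi_1,\phi_2\}^2 .
\]
Since $\Pi\ne\{0\}$, it follows that $\{\phi_1,\phi_2\}\ne0$ on $S$. Hence the
discriminant of $p$ at $x=0$, a non-negative quadratic form in $\xi'\in\R^2$, is
not identically zero. Its zero set is therefore a line, and all double
characteristics above the origin lie in $S$. As just shown, \eqref{eq:IPH}
implies \eqref{eq:M} near them, hence above a neighborhood of the origin. The
necessity of \eqref{eq:IPH} is the theorem of \cite{IP,Ho1}.
\end{proof}

\end{document}
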